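\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof:}\ }{\hfill$\Box$\par\smallskip}
\newcommand{\epf}{\hfill$\Box$}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GF}{\mathrm{GF}}

\title{Perfect Space-Time Codes for Any Number of Antennas: The Possible Delays and the Coding Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
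\maketitle

\begin{abstract}
Perfect space-time codes, defined by Oggier et al., combine full rate, a non-vanishing determinant and an energy-preserving encoder. Elia, Sethuraman and Kumar obtained them for $n$ antennas and every delay $T$ divisible by $n$, over QAM for all $n$ and over HEX when $4\nmid n$. Yet the other delays were left undecided, and the coding gain guaranteed by that construction can miss the natural upper bound by an arbitrarily large factor. We prove that, over either constellation, an $n\times T$ perfect code exists if and only if $n$ divides $T$. For every $n$ and every such delay $T\ge n^C$, with $C$ absolute, we construct perfect codes whose coding gain is optimal up to an absolute constant. At minimum delay the loss is at most $n^{1+o(1)}$, and it is bounded when the prime factors of $n$ are bounded.
\end{abstract}

\section{Introduction}

\subsection{Definition of Perfect Codes}

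Let $\F=\Q(\imath)$ for QAM and $\F=\Q(\omega_3)$ for HEX, where $\omega_l=e^{2\pi\imath/l}$, and let $\OO$ be the ring of integers of $\F$. A linear code for $n\ge2$ antennas and delay $T$ is the $\OO$-span $\Lambda$ of finitely many dispersion matrices in $\C^{n\times T}$. Following \cite{ORBV}, and \cite{ESK} for non-minimum delay, it is called \emph{perfect} if it has these properties:
\begin{itemize}
\item \emph{Full rate}. There are $nT$ dispersion matrices, each carrying one information symbol.
\item \emph{Full diversity and non-vanishing determinant}. We have
\[
\delta(\Lambda):=\inf_{0\ne X\in\Lambda}\det(XX^\dag)>0 .
\]
\item \emph{Good shaping}. The dispersion matrices are orthonormal for the Frobenius inner product, so that the encoder is unitary.
\item \emph{Uniform energy}. All entries of the code-matrix have the same average energy. For uncorrelated zero-mean symbols of equal energy, this follows from good shaping.
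\end{itemize}

We compare perfect codes by the normalized coding gain
\[
g(\Lambda)=n\,\delta(\Lambda)^{1/n},
\]
and write $g(n,T)$ for its supremum over all $n\times T$ perfect codes on the given constellation. The arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:amgm}
n\det(XX^\dag)^{1/n}\le\|X\|^2 .
\end{equation}
Applied to a dispersion matrix, it shows that $g(n,T)\le1$.

\subsection{New results}

\subsubsection{The possible delays}
Elia, Sethuraman and Kumar \cite{ESK} showed that $n\mid T$ is sufficient for QAM, and also for HEX if $4\nmid n$. Our first theorem decides all the remaining cases.

\begin{thm}\label{thm:delay}
Over QAM and over HEX, an $n\times T$ perfect code exists if and only if $n\mid T$. Moreover, if $n\nmid T$, then $\delta(\Lambda)=0$ for every $\Z$-lattice $\Lambda$ of rank $2nT$ in $\C^{n\times T}$.
\end{thm}

The second assertion assumes no algebraic structure, no shaping and no linearity over $\OO$.

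\subsubsection{The coding gain}
For the delays that do occur, we have the following bounds.

\begin{thm}\label{thm:gain}
Let $n\ge2$ and $n\mid T$.

(a) There is an absolute constant $C$ such that, whenever $T\ge n^C$,
\begin{align*}
1/51&\le g(n,T)\le1&&\text{for QAM},\\
1/677&\le g(n,T)\le1&&\text{for HEX}.
\end{align*}

(b) For both constellations and every multiple $T$ of $n$, including $T=n$,
\[
g(n,T)\ \ge\ \frac1{2Q(n)}\prod_{\ell^a\|n,\ \ell\text{ odd}}\frac1{\min(\ell^a,2\ell^4)} .
\]
Here $\ell$ runs over primes, and the integer $Q(n)=n^{o(1)}$, defined in Proposition \ref{prop:short}, depends only on $\F$ and the set of primes dividing $n$. In particular $g(n,n)\ge n^{-1-o(1)}$, and $g(n,n)$ is bounded away from zero when the prime factors of $n$ lie in a fixed finite set.
\end{thm}

\subsubsection{Comparison with the existing construction}
For odd $n$, the code of \cite{ESK} uses a prime $p\equiv1\pmod n$ and a second prime $q$. The usual integrality argument guarantees it a gain of about $n/(pq)$. Longer delays are reached by stacking, which leaves the gain unchanged. Since $p/n$ is unbounded, this gives no constant lower bound at any delay, whereas (a) does.

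To obtain the exponent in (b) for all $n$ from that guarantee, one needs $p\le n^{2+o(1)}$. To our knowledge this is known only conditionally, under the generalized Riemann or Lindel\"of hypothesis \cite{Bruna}. Part (b) is unconditional. For a particular $n$ with small $p$ and $q$, the older code may have the better bound.

\section{Meeting the Perfect-Code Conditions}

\subsection{The CDA structure over a general center}

We use cyclic division algebras (CDA) whose center may be larger than $\F$, as in multiblock coding \cite{YB,Lu}.

Let $\LL$ be a CM field of degree $T$ over $\F$. Thus complex conjugation $x\mapsto x^*$ preserves $\LL$ and commutes with all its embeddings. A \emph{frame} of $\LL$ consists of a totally positive $w\in\LL$ and elements $\beta_1,\dots,\beta_T\in\LL$ such that
\[
\Tr_{\LL/\F}(w\beta_a^*\beta_b)=\delta_{a,b}.
\]
It is \emph{integral} if the $\beta_a$ are algebraic integers. Its \emph{cost} is
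\[
c=\bigl(T\,N_{\LL/\F}(w)^{1/T}\bigr)^{-1}.
\]

Suppose that $\F\subseteq\K\subset\LL$, with $\LL/\K$ cyclic of degree $n$ and generator $\sigma$, and put $k=[\K:\F]=T/n$. We call $\gamma\in\K^\times$ a \emph{non-norm element} if $\gamma^j\in N_{\LL/\K}(\LL^\times)$ implies $n\mid j$. By Wedderburn's criterion, $(\LL/\K,\sigma,\gamma)$ is then a division algebra \cite{SRS}. Hence, for nonzero $x=(x_0,\dots,x_{n-1})\in\LL^n$, the matrix
\begin{equation}\label{eq:psi}
\psi(x)_{r,t}=\begin{cases}\sigma^t(x_{r-t}),&r\ge t,\\ \gamma\,\sigma^t(x_{n+r-t}),&r<t,\end{cases}
\end{equation}
with $0\le r,t<n$, has its determinant in $\K^\times$.

\begin{prop}\label{prop:code}
(\textit{From a frame to a code}) Take a frame of cost $c$ and a non-norm element $\gamma$ with $\gamma\gamma^*=1$. Let $\alpha\in\K^\times$ be such that all $\alpha\beta_a$ and $\alpha\gamma\beta_a$ are algebraic integers. Then there is an $n\times T$ perfect code with
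\[
g\ge c^{-1}|N_{\K/\F}(\alpha)|^{-2/k}.
\]
\end{prop}

\begin{pf}
Extend the $k$ $\F$-embeddings of $\K$ to embeddings $\tau_1,\dots,\tau_k$ of $\LL$. The maps $\tau_i\sigma^t$ are then all the $\F$-embeddings of $\LL$. Given symbols $f_{j,a}\in\OO$, put $x_j=\sum_af_{j,a}\beta_a$ and transmit $X=[X_1\ \cdots\ X_k]$, where
\[
X_i=\tau_i(\psi(x))\,\mathrm{diag}\bigl(\tau_i\sigma^t(w)^{1/2}\bigr)_{0\le t<n}.
\]
Since $|\tau_i(\gamma)|=1$,
\[
\|X\|^2=\sum_j\Tr_{\LL/\F}(wx_j^*x_j)=\sum_{j,a}|f_{j,a}|^2 ,
\]
so the $nT$ dispersion matrices are orthonormal.

Let $X\ne0$. The entries of $\alpha\psi(x)$ are integral, so $N_{\K/\F}(\alpha^n\det\psi(x))$ is a nonzero element of $\OO$ and has modulus at least $1$. Therefore
\[
\prod_i|\det X_i|^2\ge N_{\LL/\F}(w)\,|N_{\K/\F}(\alpha)|^{-2n}.
\]
Minkowski's determinant inequality and the arithmetic-geometric mean inequality give
\[
\det(XX^\dag)^{1/n}\ge\sum_i|\det X_i|^{2/n}\ge k\prod_i|\det X_i|^{2/T}.
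\]
Multiplying by $n$ proves the bound.
\end{pf}

It remains to supply non-norm elements with small denominators, and frames of small cost.

\subsection{Unit-magnitude non-norm elements}

For each prime power $\ell^a$ we fix a cyclic extension $\LL_{\ell^a}/\F$ of degree $\ell^a$:
\begin{itemize}
\item for odd $\ell$, the compositum of $\F$ with the subfield of $\Q(\omega_{\ell^{a+1}})$ of degree $\ell^a$ over $\Q$;
\item for $\ell=2$ and QAM, $\Q(\omega_{2^{a+2}})$;
\item for $\ell=2$ and HEX, $\F(\omega_{2^{a+2}}+\omega_{2^{a+2}}^{-1})$.
\end{itemize}
Let $\LL_n$ be the compositum of the $\LL_{\ell^a}$ with $\ell^a\|n$. It is a CM field, cyclic of degree $n$ over $\F$.

Put $q_2=5$ for QAM and $q_2=13$ for HEX. For odd $\ell$, let $q_\ell$ be the least prime other than $\ell$ that splits in $\F$ and satisfies $q_\ell^{\ell-1}\not\equiv1\pmod{\ell^2}$. It exists by Dirichlet's theorem. Our first non-norm element adapts the quotient of conjugate primes used in \cite{ESK}.

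\begin{prop}\label{prop:short}
(\textit{Non-norm element for minimum delay}) Let $Q(n)$ be the product of the distinct primes in $\{q_\ell:\ell\mid n\}$, and write $Q(n)=\lambda\lambda^*$ with $\lambda\in\OO$. Then $\gamma=\lambda/\lambda^*$ is a non-norm element for $\LL_n/\F$, and $Q(n)=n^{o(1)}$.
\end{prop}
\begin{pf} See Appendix \ref{app:nonnorm}. \end{pf}

For Theorem \ref{thm:gain}(a), the denominator must be bounded independently of $n$. Write $n=n_0n_1$, where $n_0$ is the $2$-part of $n$ for QAM and the $\{2,3\}$-part for HEX. Put $q=q_2=\varpi\varpi^*$ with $\varpi\in\OO$. Call an integer $m$ \emph{admissible} if
\[
m\ge50n_1,\qquad\gcd(m,6n_1)=1,
\]
and $p=2n_1m+1$ is a prime that is inert in $\F$. For such $m$, the field $\M=\F(\omega_p+\omega_p^{-1})$ is cyclic of degree $n_1m$ over $\F$. Let $\M'$ be its subfield of degree $m$ over $\F$.

\begin{prop}\label{prop:long}
(\textit{Non-norm element for long delay}) Let $m$ be admissible and let $\theta^m=\varpi/\varpi^*$. Then $[\F(\theta):\F]=m$, and the fields $\LL_{n_0}$, $\M$, $\F(\theta)$ are linearly disjoint over $\F$. Their compositum $\LL$, of degree $nm^2$, is cyclic of degree $n$ over $\K=\M'(\theta)$, and
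\begin{equation}\label{eq:gamma}
\gamma=\frac{\theta+\varpi}{1+\varpi^*\theta}
\end{equation}
is a non-norm element for $\LL/\K$ with $\gamma\gamma^*=1$. Furthermore, there are coprime admissible integers $m_1,m_2$ with $nm_1^2m_2^2\le n^C$, where $C$ is absolute.
\end{prop}
\begin{pf} See Appendix \ref{app:nonnorm}. \end{pf}

\subsection{Good constellation shaping}

\subsubsection{Orthogonal lattices of odd prime-power dimension}
For $a=1$, the next statement is essentially due to Erez \cite{Erez}. The trace forms of wildly ramified abelian fields of higher degree were studied by Bachoc and Erez \cite{BE}. What we need is an orthogonal sublattice with short basis vectors.

\begin{prop}\label{prop:wild}
(\textit{Frames in odd prime-power degree}) For odd $\ell$, the field $\LL_{\ell^a}$ has an integral frame of cost at most $\min(\ell^a,2\ell^4)$.
\end{prop}
\begin{pf} See Appendix \ref{app:wild}. \end{pf}

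\subsubsection{Fourier, cosine and sine lattices}
The following three rotations are classical \cite{GBB,BOV}. We record their costs.

(F1) Suppose that $\theta^m\in\F$ has modulus $1$ and that $[\F(\theta):\F]=m$. Every embedding sends $\theta$ to the unit circle, so $\F(\theta)$ is CM and $\theta^*=\theta^{-1}$. Since $\Tr(\theta^j)=0$ for $0<|j|<m$, the elements $1,\theta,\dots,\theta^{m-1}$ with $w=1/m$ form a frame of cost $1$. This gives integral frames of $\LL_{2^a}$ for QAM, and of $\LL_{3^a}=\Q(\omega_{3^{a+1}})$ for HEX.

(F2) For $\LL_{2^a}$ over HEX, let $N=2^a$, $\phi=\pi/(2N)$ and
\[
w=\frac{2+2\cos\phi}{2N},\qquad\beta_b=\frac{\cos((b-\frac12)\phi)}{\cos(\phi/2)},\quad1\le b\le N.
\]
The $\beta_b$ are integer polynomials in $2\cos\phi$. The embeddings replace $\phi$ by $\phi_i=(2i-1)\phi$, $1\le i\le N$. Orthonormality follows from $\sum_i\cos(j\phi_i)=0$ for $0<|j|<2N$. Since $\prod_i(2+2\cos\phi_i)=2$, the cost is $2^{1-1/N}<2$.

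(F3) For $\F(\omega_p+\omega_p^{-1})$ with $p\ge5$ prime, let $N=(p-1)/2$, $\phi=2\pi/p$ and
\[
w=\frac{4\sin^2\phi}{p},\qquad\beta_b=\frac{\sin(b\phi)}{\sin\phi},\quad1\le b\le N.
\]
Again the $\beta_b$ are integer polynomials in $2\cos\phi$. Orthonormality follows from $\sum_{i=1}^N\cos(ij\phi)=-\frac12$ for $p\nmid j$. Since $\prod_{i=1}^N4\sin^2(i\phi)=p$, the cost is $p^{1-1/N}/N<2$.

\subsubsection{Combining lattices}
Frames of linearly disjoint fields multiply to a frame of the compositum, and their costs multiply. Codes combine by the horizontal stacking used in \cite{ESK}. If $X=[Y\ Z]$ then $XX^\dag=YY^\dag+ZZ^\dag$, so
\begin{equation}\label{eq:stack}
g(n,T_1+T_2)\ge\min\{g(n,T_1),g(n,T_2)\}.
\end{equation}

\emph{Proof of Theorem \ref{thm:gain}(b):} Proposition \ref{prop:wild}, with (F1) or (F2), gives an integral frame of $\LL_n$ of cost at most $2\prod_{\ell\text{ odd}}\min(\ell^a,2\ell^4)$. Apply Proposition \ref{prop:code} with $\K=\F$, $\gamma=\lambda/\lambda^*$ and $\alpha=\lambda^*$. This settles $T=n$, and (\ref{eq:stack}) gives the other multiples. \epf

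This also proves the existence part of Theorem \ref{thm:delay}.

\emph{Proof of Theorem \ref{thm:gain}(a):} Take the data of Proposition \ref{prop:long}. By (F1)--(F3), $\LL$ has a frame of cost less than $2$ for QAM and less than $4$ for HEX. Each frame element is an algebraic integer times some $\theta^j$ with $0\le j<m$.

For $0\le j\le m$, the element $\varpi^*\theta^j$ is integral, because its $m$th power is $\varpi^j(\varpi^*)^{m-j}$. Put $\alpha=\varpi^*(1+\varpi^*\theta)$. For $0\le j<m$, both $\alpha\theta^j$ and
\[
\alpha\gamma\theta^j=\varpi^*\theta^{j+1}+\varpi\varpi^*\theta^j
\]
are then integral. Since $|N_{\F(\theta)/\F}(1+\varpi^*\theta)|\le1+q^{m/2}$ and $m\ge50$,
\[
|N_{\K/\F}(\alpha)|^{2/k}\le q\,(1+q^{m/2})^{2/m}<1.001\,q^2 .
\]
Proposition \ref{prop:code} gives $g(n,nm^2)>1/51$ for QAM and $g(n,nm^2)>1/677$ for HEX. Every integer that is at least $m_1^2m_2^2$ is a nonnegative integer combination of the coprime numbers $m_1^2$ and $m_2^2$. Now apply (\ref{eq:stack}). \epf

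\section{Dynamical interpretation of the determinant condition}

We turn to the second assertion of Theorem \ref{thm:delay}. The starting point is the one behind Margulis' proof of the Oppenheim conjecture: a form bounded away from zero on a lattice produces a bounded orbit. Kim and Oh \cite{KO} have recently used this approach for determinants of real square matrices.

\subsubsection{A bounded orbit}
Let $\Lambda\subset\C^{n\times T}$ be a $\Z$-lattice of rank $2nT$ with $\delta(\Lambda)>0$. Regard $S=SL_n(\C)$ as a real Lie group, acting by left multiplication. By (\ref{eq:amgm}),
\[
\|AX\|^2\ge n\,\delta(\Lambda)^{1/n}\qquad(A\in S,\ 0\ne X\in\Lambda).
\]
The lattices $A\Lambda$ thus have equal covolume and no short vectors. By Mahler's criterion, the orbit $S\Lambda$ has compact closure in the space of lattices.

\subsubsection{An anisotropic group}
Let $\bH$ be the smallest algebraic $\Q$-subgroup of $SL(\Q\Lambda)$ whose real points contain $S$. It is connected. We use two results.
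\begin{itemize}
\item If $S$ is generated by unipotent one-parameter subgroups, as it is here, then the closure of $S\Lambda$ is $\bH(\R)^\circ\Lambda$ and the radical of $\bH$ is unipotent (Ratner \cite{Ratner}, with Shah \cite[Sec.~3]{Shah}).
\item If $\bH(\R)/\bH(\Z)$ is compact, then the quotient of $\bH$ by its unipotent radical is anisotropic over $\Q$, i.e., it contains no nontrivial $\Q$-split torus \cite[Thm.~4.12]{PR}.
\end{itemize}
Hence that quotient is semisimple and anisotropic.

Take a composition series of the rational $\bH$-module $\Q\Lambda$, and let $V$ be one of its factors. The unipotent radical acts trivially on $V$. The real $S$-module $V_\R$ is a subquotient of $(\C^n)^T$, and so is a sum of copies of $\C^n$. The image of $\bH$ in $GL(V)$ inherits the minimality of $\bH$, and therefore satisfies the hypotheses of the next statement.

\begin{prop}\label{prop:alg}
(\textit{Dimension of a composition factor}) Let $\bH\subset GL(V)$ be a connected, semisimple, anisotropic $\Q$-group that acts irreducibly on the $\Q$-space $V$. Suppose that $S$ acts on $V_\R$ as a sum of copies of $\C^n$, and that $\bH$ is the smallest $\Q$-group containing this copy of $S$. Then $2n^2$ divides $\dim_\Q V$.
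\end{prop}
\begin{pf} See Appendix \ref{app:alg}. \end{pf}

Summing over the factors gives $2n^2\mid2nT$, that is, $n\mid T$. This completes the proof of Theorem \ref{thm:delay}.

\section{Other developments involving perfect codes}

Berhuy and Oggier \cite{BO} showed that the original definition, in which $\gamma$ is a unit of $\OO$, can be met only for $n=2,3,4,6$. Like \cite{ESK}, we allow non-integral $\gamma$. Srinath and Rajan \cite{SR} increased the minimum determinant for $n=4,6$, and Barzegar, Kiani and Khodaiemehr \cite{BKK} did so for $n=8$, in both cases by giving up the unitary encoder. The dense lattices of \cite{VHLR,LV} also drop good shaping, so the bound $g\le1$ does not apply to them. All these lattices have $n\mid T$, as Theorem \ref{thm:delay} requires.

The row-deleted codes discussed in \cite{ESK} achieve the diversity-multiplexing tradeoff for every $T\ge n$. They do not conflict with Theorem \ref{thm:delay}, since for $T>n$ their determinants decay as the constellation grows.

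\section{Examples of new perfect codes}

\begin{itemize}
\item \emph{A $4\times4$ HEX code.} Use (F2) with $N=4$ and $\gamma=(4+\omega_3)/(4+\omega_3^*)$. Up to column signs, each layer is generated by the orthogonal matrix
\[
G_{b,t}=\frac1{\sqrt2}\cos\frac{(2b-1)5^t\pi}{16},\quad1\le b\le4,\ \ 0\le t\le3 .
\]
The gain is at least $1/(13\cdot2^{3/4})>1/22$.

\item \emph{The $3^a\times3^a$ QAM codes.} Here $\gamma=(2+\imath)/(2-\imath)$. In the second construction of Appendix \ref{app:wild}, the choice $x=-1$, $y=1+\imath$ gives cost at most $36$. Thus $g\ge1/180$ for every $a$.

\item \emph{A $19\times95$ QAM code.} A good gain may need far less delay than the proof of Theorem \ref{thm:gain}(a) uses. Take (F3) with $p=191$, the subfield $\K$ of degree $5$ over $\F$, and $\gamma=(2+\imath)/(2-\imath)$. Since $5^{10}\equiv177\pmod{191}$, the order of $5$ modulo $191$ is divisible by $19$. The primes of $\K$ above $2+\imath$ are therefore inert in $\LL$, so $\gamma$ is a non-norm element and $g>1/10$.
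\end{itemize}

\section{Conclusion}

Over both QAM and HEX, perfect codes exist exactly when the number of antennas divides the delay. Once the delay exceeds a fixed power of $n$, their best coding gain is now known up to an absolute constant. At minimum delay we have determined the order of the gain when $n$ has bounded prime factors, and have shown $n^{-1-o(1)}\le g(n,n)\le1$ in general. We have not decided whether $\inf_ng(n,n)>0$.

\appendices

\section{Proofs for the non-norm elements}\label{app:nonnorm}

We use two standard facts about a Galois extension of number fields and a prime $\mathfrak p$ of its base field.
\begin{itemize}
\item[(N1)] The $\mathfrak p$-adic valuation of a norm is divisible by the residue degree above $\mathfrak p$.
\item[(N2)] If the extension has degree $d$ and is totally ramified at $\mathfrak p$, then a norm that is a $\mathfrak p$-adic unit is a $d$th power modulo $\mathfrak p$.
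\end{itemize}

If a rational prime $r\ne\ell$ splits in $\F$, the Frobenius of either factor raises $\ell$-power roots of unity to the power $r$. It generates $\mathrm{Gal}(\LL_{\ell^a}/\F)$ if $\ell=2$ and $r\equiv5\pmod8$, or if $\ell$ is odd and $r^{\ell-1}\not\equiv1\pmod{\ell^2}$. So the primes above $q_\ell$ are inert in $\LL_{\ell^a}$. As $13^2\not\equiv1\pmod9$, it also follows that $\varpi$ is inert in $\LL_{n_0}$ for both constellations.

\subsection{Proof of Proposition \ref{prop:short}}

Suppose that $\gamma^j$ is a norm from $\LL_n$, and let $\ell^a\|n$. Then $\gamma^j$ is a norm from $\LL_{\ell^a}$. One prime above $q_\ell$ occurs in $\gamma$ with exponent $1$, so (N1) gives $\ell^a\mid j$. Hence $n\mid j$.

To bound $Q(n)$ we use a counting argument of Lenstra \cite{Lenstra}. Fix an integer $u\ge3$ and suppose that $q_\ell>y:=\ell^{2/u}$. The products of $u$ distinct split primes up to $y$ are then distinct solutions of $z^{\ell-1}\equiv1\pmod{\ell^2}$ in $[1,\ell^2)$. There are only $\ell-1$ such solutions. But the number of split primes up to $y$ is asymptotic to $y/(2\log y)$, so there are $\gg_u\ell^2/(\log\ell)^u$ products. Thus $q_\ell\le\ell^{2/u}$ for all but finitely many $\ell$, and $Q(n)\ll_un^{2/u}$ for every $u$. \epf

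\subsection{Proof of Proposition \ref{prop:long}}

\paragraph{The fields}
The degrees $n_0$ and $n_1m$ are coprime, so $\LL_{n_0}\M/\F$ is cyclic of degree $nm$. It is unramified at $\varpi$, since $q\notin\{2,3,p\}$. Hence $X^m-\varpi/\varpi^*$ is Eisenstein at each of its primes above $\varpi$. This proves the assertions about degrees, disjointness and cyclicity. The identity $\gamma\gamma^*=1$ follows from $\theta^*=\theta^{-1}$.

Assume from now on that $\gamma^j\in N_{\LL/\K}(\LL^\times)$.

\paragraph{Divisibility by $n_0$}
At a prime of $\K$ above $\varpi$, the valuation of $\theta$ is $1$ and that of $\varpi$ is $m>1$. So $\gamma$ has valuation $1$. The residue degree of this prime over $\F$ divides $m$, which is prime to $n_0$, while $\varpi$ is inert in $\LL_{n_0}$. The residue degree in $\LL/\K$ is therefore divisible by $n_0$, and (N1) gives $n_0\mid j$.

\paragraph{Divisibility by $n_1$}
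We have $\OO/p\OO=\GF(p^2)$, and conjugation acts there as the $p$th power. So $\varpi/\varpi^*$ lies in the subgroup of order $p+1$. The odd number $m$ divides $p-1$ and is therefore prime to $p+1$. Hence there is $\xi\in\GF(p^2)$ with
\[
\xi^{p+1}=1,\qquad\xi^m=\varpi/\varpi^*.
\]
Let $Y$ be the subgroup of order $m$ of $\GF(p)^\times$. Modulo $p$, the minimal polynomial of $\theta$ has the $m$ distinct roots $\xi y$, $y\in Y$. Each $y$ thus determines an unramified prime of $\F(\theta)$ with residue field $\GF(p^2)$. This prime is totally ramified in $\M(\theta)$, because $p$ is totally ramified in $\M/\F$. At this prime $\gamma$ reduces to
\[
\gamma_y=\frac{\xi y+\varpi}{1+\varpi^*\xi y},
\]
provided that the denominator is nonzero.

Now $\gamma^j$ is a norm in the extension $\M(\theta)/\K$, of degree $n_1$. By (N2), $\gamma_y^j$ is an $n_1$th power in $\GF(p^2)$ whenever $\gamma_y$ is defined and nonzero. Fix a prime power $\ell^a\|n_1$. Since $\ell^a\mid p^2-1$, we obtain $\ell^a\mid j$ as soon as one such $\gamma_y$ is not an $\ell$th power.

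Suppose that all of them are $\ell$th powers. The norms to $\GF(p)$ of the numerator and denominator of $\gamma_y$ are
\[
A(y)=y^2+ty+q,\qquad B(y)=qy^2+ty+1,
\]
where $t=\varpi^*\xi+\varpi\xi^{-1}\in\GF(p)$. As $B-A=(q-1)(y^2-1)$ and $p>q$, a common root of $A$ and $B$ must be $\pm1$. But $A(\pm1)=0$ means $\varpi=\mp\xi$, and taking norms gives $q\equiv1\pmod p$, which is false. So $A$ and $B$ are coprime, and also $A(0)\ne0$. Consequently
\[
f(z)=A(z^{2n_1})\,B(z^{2n_1})^{\ell-1}
\]
has at most $8n_1$ distinct roots, and has a root of multiplicity $1$ or $2$. Since $\ell$ is odd, $f$ is not a constant times an $\ell$th power.

Let $\chi$ be a character of order $\ell$ of $\GF(p)^\times$, with $\chi(0)=0$. For such a polynomial, Weil's bound \cite[Thm.~5.41]{LN} reads
\[
\Bigl|\sum_{z\in\GF(p)}\chi(f(z))\Bigr|\le(8n_1-1)\sqrt p .
\]
For $z\ne0$ we have $z^{2n_1}\in Y$, so our supposition gives $\chi(f(z))=1$ unless $f(z)=0$. The left side is thus at least $p-8n_1-2$. This is impossible, because $p>100n_1^2$. We conclude that $n_1\mid j$, and hence $n\mid j$.

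\paragraph{Admissible integers}
Let $m'\ge1$ be given and put $M=6n_1m'$. For each prime $r\mid M$, impose
\[
m_0\equiv1\ \text{ if }r\mid2n_1,\qquad2n_1m_0\equiv1\ \text{ otherwise}
\]
modulo $r$. Choose a solution with $50n_1\le m_0<50n_1+M$, so that $m_0<M^3$. Both $m_0$ and $2n_1m_0+1$ are prime to $M$.

By Linnik's theorem \cite[Ch.~18]{IK}, the least prime in a reduced residue class is at most an absolute power of the modulus. Apply it to the class of $2n_1m_0+1$ modulo $2n_1M^3$. We get a prime $p=2n_1m+1$ with $m\equiv m_0\pmod{M^3}$ and $m_0\le m\le M^{O(1)}$. Here $p\equiv3\pmod4$, and for HEX also $p\equiv2\pmod3$. So $m$ is admissible and prime to $m'$.

Taking $m'=1$ gives $m_1$, and then taking $m'=m_1$ gives $m_2$. Both are at most an absolute power of $n$. \epf

\section{Orthogonal lattices in $\LL_{\ell^a}$ for odd $\ell$}\label{app:wild}

We prove Proposition \ref{prop:wild}. Put $\langle x,y\rangle=\ell^{-a}\Tr_{\LL_{\ell^a}/\F}(x^*y)$. A set of $\ell^a$ orthogonal algebraic integers, each of squared length $c$, is a frame of cost $c$ with $w=1/(c\ell^a)$.

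\paragraph{Blocks of Gaussian periods}
Let $\mu$ be the subgroup of order $\ell-1$ of $(\Z/\ell^{a+1}\Z)^\times$. It acts freely on the nontrivial $\ell^a$th roots of unity, with
\[
b_0=1+\ell+\dots+\ell^{a-1}
\]
orbits. For each orbit choose $\zeta$ such that $\zeta^\ell$ lies in it, and form the \emph{block}
\[
u_b=\sum_{t\in\mu}(\zeta\omega_\ell^b)^t,\qquad b\in\Z/\ell\Z .
\]
These are algebraic integers of $\LL_{\ell^a}$.

The average of the conjugates over $\Q$ of an $\ell$-power root of unity is $1$, $-1/(\ell-1)$ or $0$, according as its order is $1$, $\ell$ or larger. The quotient of $(\zeta\omega_\ell^b)^t$ and $(\zeta'\omega_\ell^{b'})^{t'}$ has order dividing $\ell$ exactly when $\zeta=\zeta'$ and $t=t'$. So distinct blocks are orthogonal to each other and to $1$. Within a block,
\begin{equation}\label{eq:gram}
\langle u_b,u_{b'}\rangle=\ell\,\delta_{b,b'}-1 .
\end{equation}
The Gram matrix of a block is thus $\ell I-J$, where $J$ is the all-ones matrix.

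\paragraph{A frame of cost $\ell^a$}
The matrix of Legendre symbols $\Phi_{b,b'}=\bigl(\frac{b-b'}\ell\bigr)$, familiar from Paley's Hadamard matrices, satisfies $\Phi\Phi^T=\ell I-J$ and $\Phi J=0$. Applying it $i$ times to a block produces integral vectors with Gram matrix $\ell^i(\ell I-J)$.

Start with the vector $1$. Suppose that, after using $(\ell^i-1)/(\ell-1)$ blocks, we have $\ell^i$ orthogonal vectors of squared length $\ell^i$. To each such vector $v$ assign an unused block, transformed into vectors $u'_b$ with Gram matrix $\ell^i(\ell I-J)$. Replace $v$ by the $\ell$ vectors $v+u'_b$, whose Gram matrix is $\ell^{i+1}I$. After $a$ rounds exactly $b_0$ blocks have been used, and we have a frame of cost $\ell^a$.

\paragraph{A frame of cost at most $2\ell^4$}
Every positive integer has the form $|x|^2+|y|^2$ with $x,y\in\OO$, by Lagrange's theorem for QAM and Liouville's for HEX. Write $\ell=|x|^2+|y|^2$ with $\mathrm{Re}\,x\le0$, and put
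\[
R=\begin{bmatrix}x&y\\-y^*&x^*\end{bmatrix},\quad P=I+R,\quad\nu=|1+x|^2+|y|^2 .
\]
Then $\nu$ is an integer with $1\le\nu\le\ell+1$, and
\[
R^\dag R=\ell I,\quad P^\dag P=\nu I,\quad P+P^\dag=(\nu+1-\ell)I .
\]

Group the blocks in pairs. For a pair $(u_b),(\tilde u_b)$, form the rows $\mathbf u_b=[u_b\ \ \tilde u_b]$ and, for $b\ne0$, the rows $\mathbf v_b=\mathbf u_bP-\mathbf u_0$. By (\ref{eq:gram}), the $2\times2$ matrix of inner products between the entries of $\mathbf v_b$ and those of $\mathbf v_{b'}$ is
\[
(\ell\delta_{b,b'}-1)P^\dag P+P^\dag+P+(\ell-1)I=\ell\nu\,\delta_{b,b'}I .
\]
Each pair therefore yields $2(\ell-1)$ orthogonal vectors.

If $b_0$ is even, take the entries of all the $\mathbf v_bPR$, together with the integer $\ell\nu$. All have squared length $\ell^2\nu^2$. If $b_0$ is odd, take the entries of all the $\mathbf v_bP$, together with the $\ell$ vectors $\nu(1+u_b)$ from the unpaired block. All have squared length $\ell\nu^2$. In both cases we have $\ell^a$ orthogonal vectors, and the cost is at most $\ell^2(\ell+1)^2\le2\ell^4$. \epf

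\section{Proof of Proposition \ref{prop:alg}}\label{app:alg}

We use the description of classical groups by algebras with involution \cite[Sec.~2.3]{PR}, \cite[Secs.~26, 27]{KMRT}, and two further results. The first is Satake's classification, in the form given by Deligne.

\begin{lem}\label{lem:two}
\cite[1.3.7--1.3.9]{Deligne} Let $\fg$ be a complex simple Lie algebra and $U$ an irreducible module of dimension $d$. Suppose that $h\in\fg$ is diagonalizable on $U$ with exactly two eigenvalues, which differ by $n$. Then one of the following holds.
\begin{enumerate}
\item $\fg=\mathfrak{sl}_t$ and $U=\bigwedge^j\C^t$ with $2\le j\le t-2$, and $h$ is conjugate to $\pm n(E_{11}-I/t)$.
\item The two eigenvalues are opposite, and either $\fg=\mathfrak{sp}(U)$, or $\fg=\mathfrak{so}(U)$ with $d\ge8$, or $U$ is a spin or half-spin module with $8\mid d$.
\item $\fg=\mathfrak{sl}(U)$.
\end{enumerate}
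\end{lem}

\begin{lem}\label{lem:harder}
(Harder \cite{Harder}) A projective homogeneous variety of a connected semisimple group over a number field has a rational point if it has a point over every completion.
\end{lem}

\subsection{The constituents of $V_\C$}

Since $V$ is irreducible over $\Q$, the module $V_\C$ is a sum of $e$ non-isomorphic irreducible constituents, permuted transitively by $\mathrm{Aut}(\C)$. They have a common dimension $d$ and a common multiplicity $\kappa$, the Schur index. Thus
\[
\dim V=e\kappa d .
\]

Let $\fs$ be the real Lie algebra of $S$, which is simple. As an $\fs$-module, each constituent $U$ is a sum of copies of $W=\C^n$ and of its complex conjugate $\overline W\not\cong W$. Hence
\begin{equation}\label{eq:par}
n\mid d,\quad\text{and}\quad2n\mid d\ \text{ if some }U\cong\overline U\text{ over }\fs .
\end{equation}
If no constituent is self-conjugate, then $e$ is even. So in all cases
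\begin{equation}\label{eq:ed}
2n\mid ed .
\end{equation}

Put $h=\mathrm{diag}(n-1,-1,\dots,-1)\in\fs$. On every constituent, its eigenvalues are exactly $n-1$ and $-1$. It is the sum of the commuting elements $E_{11}-E_{ii}$, each the semisimple element of an $\mathfrak{sl}_2$-triple. So $h$ is diagonalizable with integer eigenvalues in every finite-dimensional representation of $\fs$.

Write $\mathrm{Lie}(\bH)_\C=\bigoplus_i\fg_i$ with $\fg_i$ simple. Call $i$ \emph{active} if $\fs$ projects nontrivially, and hence injectively, to $\fg_i$. Every $\mathrm{Aut}(\C)$-orbit of indices contains an active one, for otherwise $S$ would lie in a proper normal $\Q$-subgroup of $\bH$.

Each constituent $U$ is a tensor product of irreducible $\fg_i$-modules. On a nontrivial factor with active index, $h$ is nonzero and traceless, so it has at least two eigenvalues. Two such factors would give at least three eigenvalues on $U$. Hence $U$ has exactly one nontrivial factor with active index, and as an $\fs$-module $U$ is a multiple of that factor. The dimension of this factor is divisible by $n$, and by $2n$ if $U\cong\overline U$.

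Any other nontrivial factor of $U$ is carried by some automorphism of $\C$ to the active factor of a constituent. Its dimension is therefore also divisible by $n$. If the constituents have two or more nontrivial factors, it follows that $n^2\mid d$, and that either $2n^2\mid d$ or $e$ is even. Then $2n^2\mid\dim V$, as required.

\subsection{Constituents with one nontrivial factor}

In the remaining case, faithfulness of $V$ shows that all indices are active and form one orbit. So $\bH$ is isogenous to $\mathrm{Res}_{\E/\Q}\bG$, where $\E$ is a number field and $\bG$ is simply connected, absolutely almost simple and anisotropic over $\E$.

Each constituent $U$ is an irreducible representation of $\bG$ along an embedding of $\E$, and every embedding occurs. The algebra generated by $\mathrm{Lie}(\bH)$ in $\mathrm{End}(V)$ is the Tits algebra of $U$. It has degree $d$ and index $\kappa$, and its center has degree $e$ over $\Q$. At a real place $v$ of $\E$, the element $h$ projects into the Lie algebra of the real group $\bG(\E_v)$. We now go through Lemma \ref{lem:two}.

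\paragraph{Case 1}
The eigenvalues of $h$ on $\C^t$ are integers, so $t\mid n$. Its eigenvalues on $U$ then have absolute values $nj/t\ge2$ and $n(t-j)/t\ge2$. One of these eigenvalues must be $-1$, so this case cannot occur.

\paragraph{Case 2}
Here $n=2$, and we need $8\mid e\kappa d$. By (\ref{eq:ed}) this holds if $\kappa$ is even, and it also holds if $8\mid d$. Otherwise $U$ is the standard symplectic or orthogonal module, with $d\ne8$ and $\kappa$ odd. Its Tits algebra has an involution of the first kind, so $\kappa$ is a power of $2$, and therefore $\kappa=1$.

Thus $\bG$ is the symplectic or spin group of a nondegenerate form on $\E^d$. A symplectic form is isotropic. A quadratic form arising here is indefinite at each real place, because the skew-adjoint operator $h$ has nonzero real eigenvalues. As $d\ge5$, it is isotropic by the Hasse--Minkowski theorem. Both conclusions contradict the anisotropy of $\bG$.

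\paragraph{Case 3, inner type}
By anisotropy, $\bG=SL_1(D)$ for a division algebra $D$ of degree $d$. So $\kappa=d$, and $\dim V=(ed)d$ is divisible by $2n^2$, by (\ref{eq:par}) and (\ref{eq:ed}).

\paragraph{Case 3, outer type}
Now $\bG$ is the special unitary group of a Hermitian form of rank $\rho=d/\kappa$ over a division algebra $D$ of degree $\kappa$. The center $\E'$ of $D$ is a quadratic extension of $\E$. Hence
\begin{equation}\label{eq:outer}
\dim V=\frac2\rho\,[\E:\Q]\,d^2 .
\end{equation}

Let $v$ be a real place of $\E$ and $U$ a constituent attached to it. If $v$ splits in $\E'$, then $\overline U\cong U$. If it does not, then $\bG(\E_v)$ is the special unitary group of a Hermitian form on $U$. The two eigenspaces of the skew-adjoint operator $h$ are totally isotropic, so each has dimension $d/2$. The Witt index at $v$ is thus $d/2$, and $n=2$ because $h$ is traceless. For $n=2$ both $W$ and $\overline W$ are self-dual, so $\overline U\cong U^\vee\cong U$ over $\fs$.

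By (\ref{eq:par}), it follows that $2n\mid d$ if $\E$ has a real place. If it has none, $[\E:\Q]$ is even. Either way $2n^2\mid[\E:\Q]d^2$. In view of (\ref{eq:outer}), it remains to show that $\rho\le2$.

Suppose that $\rho\ge3$. Consider the projective homogeneous variety of totally isotropic $D$-lines, which over $\C$ is the variety of flags of dimensions $(\kappa,d-\kappa)$ in $\C^d$. We check that it has a point at every place $v$ of $\E$.
\begin{itemize}
\item If $v$ splits in $\E'$, then $\bG$ becomes $SL_\rho(D_{v'})$, for a place $v'$ of $\E'$ above $v$. The flag $D_{v'}\subset D_{v'}^{\rho-1}$ is a point.
\item If $v$ does not split, then $D$ splits at $v$, since a division algebra over a local field with a unitary involution is commutative. We then need a totally isotropic subspace of dimension $\kappa$ for a Hermitian form in $d\ge3\kappa$ variables. At a real place the Witt index is $d/2\ge\kappa$. At a finite place, anisotropic Hermitian forms have dimension at most $2$, so the Witt index is at least $\lceil d/2\rceil-1\ge\kappa$.
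\end{itemize}
By Lemma \ref{lem:harder}, the variety has a point over $\E$. Its stabilizer is a proper parabolic subgroup defined over $\E$, which contradicts anisotropy. So $\rho\le2$, and the proposition is proved. \epf

\end{document}
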